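\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Eb}{\overline{\mathbf{E}}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nb}{\overline{\mathcal{N}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LL}{\mathbb{L}}
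\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cPrism}{\widehat{\Delta}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\logDA}{\mathbf{log}\mathcal{DA}}
\newcommand{\logDM}{\mathbf{log}\mathcal{DM}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SmlSm}{\mathrm{SmlSm}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\lCor}{\mathrm{lCor}}
\newcommand{\Fil}{\mathrm{Fil}_{\mathrm N}}
\newcommand{\gr}{\mathrm{gr}_{\mathrm N}}
\newcommand{\et}{\mathrm{\acute et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title[Log prisms and transfers]{Logarithmic prismatic cohomology, transfers, and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over a regular base, log prismatic cohomology, its Nygaard filtration and log syntomic cohomology are represented by $E_\infty$-rings in the category of logarithmic motives \emph{with transfers}. This strengthens the representability theorem of Binda, Lundemo, Merici and Park, and answers a question left open by them. As an application, we construct traces along finite morphisms whose source has arbitrary singularities. In the last part of the paper we prove that the result is optimal: if the base is $F$-finite modulo $p$, then such transfers exist only when the base is regular.
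\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $p$ is a prime number. The prismatic and syntomic cohomology of \cite{BMS}, \cite{BS}, \cite{BL} are not $\A^1$-invariant, and so they are invisible to Voevodsky's motives. Logarithmic geometry offers a remedy. Building on the Nygaard-complete log prismatic cohomology of \cite{BLPO}, Binda, Lundemo, Merici and Park \cite{BLMP} construct, over a quasisyntomic base $S$, oriented ring spectra
\[
\E^{\rm Fsyn}=\mathrm{eq}\bigl(\mathrm{can},\varphi\colon \E^{\mathrm{Fil}\cPrism}\rightrightarrows \E^{\cPrism}\bigr)
\]
in the category $\logDA(S)$ of log motives without transfers. Gysin sequences and blow-up formulas follow.

The category $\logDM(S)$ of log motives with transfers, introduced over a field in \cite{BPO}, is finer. Its objects carry a coherent action of all finite correspondences. At the end of \cite[\S2.4]{BLMP} it is suggested that prismatic and syntomic cohomology should have such logarithmic transfers, and the question is left open. The purpose of this paper is to determine when this is the case.

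\subsection{Motivic realizations with transfers}
For $k\in\Z$, let $\bN^k\in\logDA(S)$ be the spectrum that represents $\Fil^{\ge i+k}R\Gamma_{\cPrism}(-)\{i\}$ in weight $i$. Thus $\bN^\bullet$ is a filtered $E_\infty$-ring with $\bN^0=\E^{\mathrm{Fil}\cPrism}$. An object or a diagram \emph{lifts} if it comes from $\logDM(S)$ by forgetting transfers.

\begin{thm}[Theorems \ref{thm:regular} and \ref{thm:singular}]\label{thm:main}
Let $R$ be a noetherian quasisyntomic ring of finite Krull dimension, and let $S=\Spec R$. Consider the following conditions.
\begin{enumerate}
\item[(a)] $R$ is regular.
\item[(b)] The filtered $E_\infty$-ring $\bN^\bullet$, the $E_\infty$-ring $\E^{\cPrism}$ and the ring maps $\mathrm{can},\varphi\colon\bN^0\to\E^{\cPrism}$ lift to $\logDM(S)$.
\item[(c)] The $E_\infty$-ring $\E^{\rm Fsyn}$ lifts to $\logDM(S)$.
\end{enumerate}
Then $\mathrm{(a)}\Rightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}$. If $R/pR$ is $F$-finite, the three conditions are equivalent.
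\end{thm}

The theorem is integral, and there is no restriction on $p$, the weights or the ramification. For instance, transfers exist over $\Z_p[[x,y]]/(xy-p)$, and they do not exist over the normal ring $\Z_p[[x,y]]/(xy-p^2)$.

The closest earlier result is due to Merici \cite[Theorem 1.3]{Me}: over a perfect field, the log de Rham--Witt sheaves have log transfers, so that crystalline cohomology is representable in $\logDM$. It builds on work of Chatzistamatiou--R\"ulling \cite{CR}, Binda--Park--{\O}stv{\ae}r \cite{BPO} and Saito \cite{Sa}. These results concern individual sheaves over a field. In mixed characteristic, push-forward maps along regular immersions and smooth projective morphisms are provided by Tang \cite{Ta1}, \cite{Ta2}, Annala--Hoyois--Iwasa \cite{AHI} and Park \cite{Pa}. A finite correspondence, however, need be neither flat nor a local complete intersection. The following consequence illustrates the difference.

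\begin{cor}\label{cor:trace}
Let $R$ be regular, let $X\in\Sm_S$ be affine and connected, and let $f\colon Z\to X$ be a finite surjective morphism of degree $d$ with $Z$ integral. Then for all $i$ there are trace maps
\[
\Fil^{\ge\bullet}R\Gamma_{\cPrism}(Z)\{i\}\to\Fil^{\ge\bullet}R\Gamma_{\cPrism}(X)\{i\},\qquad
R\Gamma_{\rm Fsyn}(Z,\Z_p(i))\to R\Gamma_{\rm Fsyn}(X,\Z_p(i)),
\]
whose composite with $f^*$ is multiplication by $d$.
\end{cor}

\subsection{From syntomic to prismatic cohomology}
The proof of (a)$\Rightarrow$(b) goes through (c). Bhatt and Mathew \cite{BM} describe the syntomic complexes of a regular scheme as modified truncations of nearby cycles. We extend this to log schemes using saturated descent, and we show that the modification is detected at the generic points of the special fiber. There, the transfers are norms in Milnor $K$-theory.

Prismatic cohomology is then recovered from syntomic cohomology. If $C$ is an elliptic curve with supersingular reduction, we show that prismatic cohomology modulo $(p,v_1)$ is a retract of a colimit of the syntomic cohomologies of $-\times C^n$ (Theorem \ref{thm:lisse}). The motivation is the classical appearance of the additive group in the Brauer group of a supersingular surface. Since $C$ is dualizable, transfers pass formally from one theory to the other.

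\subsection{A regularity criterion}
The implication (c)$\Rightarrow$(a) is in the spirit of Kunz's criterion. Let $R$ be a local ring of dimension $d$ at a closed point of a variety over $\F_p$, and let $x_0,\dots,x_d\in R$. The form $dx_0\cdots dx_d$ is a trace from $R[y_0,\dots,y_d]/(y_i^p-x_i)$, and the relative cycle of this cover is divisible by $p$. Transfers thus force $\Omega^{d+1}_R=0$. In mixed characteristic the cycle is no longer divisible by $p$. Instead we lift it along a universal homeomorphism, one step of the $p$-root closure, which kills a class attached to the singularity.

\subsection{Remaining questions}
We do not know whether (c)$\Rightarrow$(a) holds without $F$-finiteness. We also make no claim about the uniqueness of the lifts, or about non-noetherian bases.

\subsection*{Notation}
The ring $R$ and the scheme $S$ are as in Theorem \ref{thm:main}. Quasisyntomic is meant as in \cite[\S4]{BMS}, so $R$ is a $p$-complete local complete intersection. The objects of $\SmlSm_S$ are smooth separated $S$-schemes of finite type with the log structure of a relative strict normal crossing divisor. For such an $X$ we write $\underline X$ for the underlying scheme, $X^\circ$ for the complement of the divisor, and $X_0$ for the closed subscheme $p=0$.

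Prismatic and syntomic cohomology are always those of the $p$-completion, and $\Z_p(i)(X)$ stands for $R\Gamma_{\rm Fsyn}(X,\Z_p(i))$. They are extended to arbitrary rings by animation and completion. Indexing is cohomological, and tensor products of complexes are derived. For a complex $M$ we write $M/p$ for the cone of $p$. We abbreviate $\E=\E^{\rm Fsyn}$.

\section{Log motives with transfers and abstract lifting results}

\subsection{Log correspondences}
For $X,Y\in\Sm_S$, let $\Cor_S(X,Y)$ be the group of relative cycles on $X\times_SY$ that are finite over $X$; see \cite[\S3]{SV} and \cite[\S9.1]{CD}. A relative cycle has a specialization at every point of $X$, computed along discrete valuation rings, and all specializations are required to have integral coefficients. Specialization commutes with push-forward, and finite flat subschemes define relative cycles. If $X$ is regular, $\Cor_S(X,Y)$ is free on the integral closed subschemes that are finite and surjective over a component of $X$.

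\begin{defn}
For $X,Y\in\SmlSm_S$, let $\lCor_S(X,Y)\subseteq\Cor_S(\underline X,\underline Y)$ consist of the cycles whose restriction to $X^\circ$ is supported in $X^\circ\times_SY^\circ$.
\end{defn}

This defines a symmetric monoidal additive category $\lCor_S$, with symmetric monoidal functors $\SmlSm_S\to\lCor_S$ and $(-)^\circ\colon\lCor_S\to\Cor_S$. Over a field, every finite log correspondence in the sense of \cite{BPO} is of this kind, so our transfers restrict to transfers in that sense. The proof of (c)$\Rightarrow$(a) uses only $\Cor_S$.

\subsection{Motivic spectra}
The category $\logDA(S)$ is obtained from $\cD(\Z_p)$-valued presheaves on $\SmlSm_S$ by imposing strict Nisnevich descent and $(\PP^n,\PP^{n-1})$-invariance, and passing to symmetric $\Z_p(1)$-spectra; see \cite{BPO2} and \cite[\S2]{BLMP}. We define $\logDM(S)$ in the same way, starting from additive presheaves on $\lCor_S$. There is an adjunction
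\[
\gamma^*\colon\logDA(S)\rightleftarrows\logDM(S)\colon\gamma_*
\]
with $\gamma^*$ symmetric monoidal. For $F$ in either category, put $F^i(X)=\mathrm{map}(M(X),F(i))$. Local objects are defined by finite limit conditions, so these functors preserve colimits. Hence $\gamma_*$ is conservative and preserves colimits.

The strict \'etale variants of these categories are symmetric monoidal localizations. The spectra in Theorem \ref{thm:main} satisfy strict \'etale descent, so the theorem has the same meaning for both topologies. We shall use three facts.

\begin{enumerate}
\item[(M1)] If $X$ is obtained from $X'$ by adding a principal smooth divisor $D$ to the boundary, there is a natural fiber sequence $F^{i-1}(D)[-2]\to F^i(X')\to F^i(X)$; see \cite[Theorem 7.5.4]{BPO} and \cite[Theorem 4.1]{Pa}. In particular, equivalences in $\logDA(S)$ are detected on $\Sm_S$.
\item[(M2)] Smooth projective $S$-schemes are dualizable in $\logDA(S)$ \cite[Theorems A and B]{Pa}.
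\item[(M3)] Let $A^*$ be a graded $E_\infty$-algebra of local presheaves, with a class $\Z_p(1)\to A^1$ for which the projective bundle formula for $\PP^1$ holds. Then $A^*$ defines an $E_\infty$-ring spectrum \cite[\S2.3]{BLMP}. The construction gives each $A^i$ the trivial $\Sigma_i$-action. It applies equally to $A^*$-modules and $A^*$-algebras with the same properties, with or without transfers, and it commutes with $\gamma_*$.
\end{enumerate}

\subsection{Lifting lisse modules}
Following the terminology of \cite{AHI}, a module over an $E_\infty$-ring in $\logDA(S)$ is \emph{lisse} if it lies in the localizing subcategory generated by the dualizable modules. Given a module $K$, we call $F$ \emph{$K$-complete} if $\mathrm{map}(G,F)=0$ whenever $G\otimes K=0$.

\begin{lemma}\label{lem:lift}
Suppose that $\E=\gamma_*\widetilde\E$ for an $E_\infty$-ring $\widetilde\E\in\logDM(S)$, and let $K$ be a dualizable $\E$-module. There are a lax symmetric monoidal functor $L_K$ from $\E$-modules to $\widetilde\E$-modules and a lax symmetric monoidal transformation $F\to\gamma_*L_KF$. The latter is an equivalence if $F$ is $K$-complete and $F\otimes_\E K$ is lisse.
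\end{lemma}

\begin{proof}
On modules, $\gamma_*$ has the symmetric monoidal left adjoint $LF=\gamma^*F\otimes_{\gamma^*\E}\widetilde\E$. For dualizable $P$ we have the projection formula $P\otimes\gamma_*G\simeq\gamma_*(LP\otimes G)$. Taking $G=\widetilde\E$ shows that the unit is an equivalence on dualizable modules. Since $\gamma_*$ preserves colimits, it is an equivalence on lisse modules.

Let $L_KF$ be the $LK$-completion of $LF$. As $L$ sends $K$-acyclic objects to $LK$-acyclic objects, $\gamma_*L_KF$ is $K$-complete. After tensoring with $K$, the map $F\to\gamma_*L_KF$ becomes the unit at $F\otimes K$. This proves the lemma.
\end{proof}

\subsection{Sheafification}
In the \emph{formal \'etale topology} on $\SmlSm_S$, a covering of $X$ is a strict \'etale family that covers $X_0$. The strict henselizations at points of the special fibers form a conservative family of points.

\begin{lemma}\label{lem:sheaf}
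If $S$ is regular, formal \'etale hypersheafification extends to a lax symmetric monoidal endofunctor of the category of additive presheaves on $\lCor_S$.
\end{lemma}

\begin{proof}
This is Voevodsky's argument. Let $U_\bullet\to Y$ be a hypercover, and let $V$ be a strict henselization as above. Every generator $Z$ of $\lCor_S(V,Y)$ is strictly local, and its closed point $z$ lies over $Y_0$. The generators of $\lCor_S(V,U_n)$ above $Z$ therefore correspond to the lifts of $z$ to $U_n$. These lifts form a contractible simplicial set, so $\lCor_S(V,U_\bullet)$ resolves $\lCor_S(V,Y)$.

Hence localizing at the images of all hypercovers does not change stalks. The localization is symmetric monoidal, because hypercovers are stable under products with objects of $\SmlSm_S$. Its local objects are those whose underlying presheaf is a hypersheaf.
\end{proof}

\section{Prismatic cohomology as a module over syntomic cohomology}

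\subsection{Prismatic complexes modulo $(p,v_1)$}
Consider the bigraded $E_\infty$-ring
\[
\cN^{r,s}(X)=\Fil^{\ge r}R\Gamma_{\cPrism}(X)\{s\},\qquad r,s\in\Z,
\]
with its Rees parameter $t$ of bidegree $(-1,0)$. By \cite[\S2.2]{BM}, there are classes $v_1\in H^0(\Z/p(p-1)(\Z_p))$ and $\tth\in H^0(\cN^{p,p-1}(\Z_p)/p)$ with $t\tth=v_1$. Moreover, $v_1$ generates the Hodge--Tate ideal modulo $p$. Put
\[
\Nb=\cN/(p,v_1),\qquad \Db^s=\Nb^{0,s},\qquad \cT^r=\gr^rR\Gamma_{\cPrism}/p,\qquad \cH=\cT/\theta.
\]
Here we identify $(\cN/(p,t))^{r,s}$ with $\cT^r$ for all $s$, and $\theta\in H^0(\cT^p(\Z_p))$ is the image of $\tth$.

These quotients, as well as $\cN/(p,\tth)$, are $E_\infty$-rings. Over $\Z_p$ they are obtained by unfolding sheaves of discrete rings on $p$-torsionfree quasiregular semiperfectoid rings, and the general case follows by base change. The ring maps $\mathrm{can},\varphi\colon\Nb^{i,i}\to\Db^i$ are obtained in the same way. We have $\mathrm{can}=t^i$ for $i\ge0$, while $\varphi$ factors through $\cT^i$.

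Let $\cL^r=R\Gamma(-,\bigwedge^r\LL_{-/\Z}/p)[-r]$ be derived log Hodge cohomology. The de Rham specialization, induced by $\mathrm{TP}\to\mathrm{HP}$, gives a ring map $\cT\to\cL$ that is an equivalence in weights $0$ and $1$. We need the following results of Bhatt and Mathew.

\begin{enumerate}
\item[(P1)] $H^*(\cT(\Z_p))=\F_p[\theta]\otimes\bigwedge(\lambda)$, where $\lambda$ has weight $p$ and degree $1$. The class $\sigma=\varphi(\theta)\in H^0(\Db^p(\Z_p))$ is a unit. The composite $\cO/p=\cT^0\xrightarrow{\varphi}\Db^0\to\cT^0$ is the Frobenius. See \cite[Constructions 2.4 and 3.1]{BM}.
\item[(P2)] A regular ring $B$ is $F$-smooth \cite[Definition 1.7 and \S4]{BM}. That is, its prismatic cohomology is Nygaard-complete, and the fiber of the Frobenius from $\gr^r$ to Hodge--Tate cohomology has $p$-complete Tor-amplitude in degrees $\ge r+2$. In particular, $\varphi\colon\cT(B)[1/\theta]\to\Db(B)$ is an equivalence.
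\end{enumerate}
Comparing the fibers of $\varphi$ in weights $r-p$ and $r$, we find that for $B$ regular
\begin{equation}\label{eq:amp}
\cH^r(B)\otimes_{B/p}N\in\cD^{\ge r-p+1}\quad\text{for every $B/pB$-module $N$.}
\end{equation}

\begin{lemma}\label{lem:kunneth}
Let $B$ be a ring with quasisyntomic $p$-completion, and let $Y\in\SmlSm_B$. Suppose that finitely many homogeneous classes in $H^*(\cT(Y))$ map to a basis of $\bigoplus_rR\Gamma(Y,\Omega^r_{Y/B}/p)[-r]$ over $B/p$ (resp.\ over $\cO(Y)/p$, with $Y$ affine). Then they form a basis of $\cT(Y)$ over $\cT(B)$ (resp.\ over $\cT(B)\otimes_B\cO(Y)$).
\end{lemma}

\begin{proof}
By quasisyntomic descent in $B$, we may assume that $B$ is an algebra over a perfectoid ring $R_0$. By induction on the weight, it suffices to work modulo a generator $u$ of $\gr^1\cPrism_{R_0}$. By \cite[Proposition 7.4]{BLPO}, $\cT/u$ is derived log Hodge cohomology modulo $p$ relative to $R_0$. The claim now follows from the transitivity filtration for $R_0\to B\to\cO_Y$.
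\end{proof}

Applying this to polynomial rings and animating, we get $\cT(T)\otimes_{\cT(\Z_p)}\F_p\simeq\cL(T)$ for every ring $T$. By (P1), there is thus a natural fiber sequence of $\cH(T)$-modules
\begin{equation}\label{eq:lambda}
\cL^{r-p}(T)[-1]\xrightarrow{\ \lambda\ }\cH^r(T)\longrightarrow\cL^r(T).
\end{equation}
We write $\partial\colon\cL^r(T)\to\cL^{r-p}(T)$ for its boundary map.

\subsection{A supersingular elliptic curve}
Fix an elliptic curve $C$ over $\Z_p$ whose reduction $C_0$ is supersingular. Choose generators
\[
\omega\in H^1(C_0,\cO)=H^1(\cT^0(C)),\qquad\omega'\in H^0(C_0,\Omega^1)=H^1(\cT^1(C))
\]
such that $\omega\omega'$ is the Chern class $c_1$ of the origin. Since the Frobenius kills $\omega$, (P1) and the fiber sequence $\Nb^{1,0}\xrightarrow{t}\Db^0\to\cT^0$ show that $\varphi(\omega)$ is divisible by $t$. We obtain classes
\[
a\in H^1(\Nb^{1,0}(C))\ \text{ with }\ ta=\varphi(\omega),\qquad b=\varphi(\omega')\in H^1(\Nb^{0,1}(C)).
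\]

\begin{lemma}\label{lem:basis}
The images of $a$ and $b$ in $\cT(C)$ are nonzero multiples of $\omega'$ and $\omega$, respectively. For $X\in\Sm_S$, the classes $1,a,b,ab$ form a basis of $\Nb(X\times C)$ over $\Nb(X)$.
\end{lemma}

\begin{proof}
The Hodge filtration on the de Rham cohomology of $\Z_p$ vanishes in positive degrees. So the de Rham specialization kills $\tth$, and gives a multiplicative map $\Nb^{r,s}(C)\to R\Gamma(C_0,\Omega^{\ge r})$. As $c_1$ comes from syntomic cohomology, we have $tab=\varphi(\omega\omega')=\mathrm{can}(c_1)$, and this class is nonzero in $H^2_{\rm dR}(C_0)$. Hence the image of $ab$ in $H^2(C_0,\Omega^{\ge1})=H^1(C_0,\Omega^1)$ is nonzero. This proves the first claim.

By Lemma \ref{lem:kunneth}, the images of $1,a,b,ab$ are a basis of $\cT(X\times C)$ over $\cT(X)$. The second claim follows, because $\Nb$ is $t$-complete and the cone of $t$ on $\Nb$ is an extension of two shifts of $\cN/(p,t)$.
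\end{proof}

\subsection{Lisse modules over syntomic cohomology}
Let $\Lambda=\Nb(\Z_p)$. For a bigraded $\Lambda$-module $V$, the graded presheaf
\[
X\longmapsto\bigl((\Nb(X)\otimes_\Lambda V)^{i,i}\bigr)_i
\]
is local and satisfies the projective bundle formula. Indeed, this holds for free modules by \cite[\S3]{BLMP}, and it is preserved by colimits. By (M3) we get a spectrum $\Phi(V)$. The functor $\Phi$ is lax symmetric monoidal and preserves colimits. With $\Lambda_0=\cN(\Z_p)/(p,t,\tth)$, put
\[
\bH=\Phi(\Lambda_0),\qquad\bD=\Phi(\Lambda[1/\tth]),\qquad
\Eb=\mathrm{eq}\bigl(\mathrm{can},\varphi\colon\Phi(\Lambda)\rightrightarrows\Phi(\Lambda[1/t])\bigr).
\]
The $E_\infty$-rings $\bH$, $\bD$ and $\Phi(\Lambda[1/t])$ represent $\cH$, $\cT[1/\theta]$ and $\Db$. The $\E$-algebra $\Eb$ has underlying module $\E/(p,v_1)$, which is dualizable.

\begin{thm}\label{thm:lisse}
The $\E$-module $\bH$ is lisse. If $R$ is regular, then $\Phi(V)$ is lisse for every $V$.
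\end{thm}

\begin{proof}
\emph{Step 1: the fiber of $\Eb\to\bD$.} Let $\Lambda_{\rm tors}=\fib(\Lambda\to\Lambda[1/t]\times\Lambda[1/\tth])$. Since $\varphi$ factors through $\cT$ and inverts $\theta$, it factors through $\bD$. Therefore
\[
\Eb\simeq\Phi(\Lambda)\times_{\Phi(\Lambda[1/t])\times\bD}\bD,
\]
where the map from $\bD$ is $(\varphi,\mathrm{id})$. This gives a fiber sequence of $\Eb$-modules
\begin{equation}\label{eq:tors}
\Phi(\Lambda_{\rm tors})\to\Eb\to\bD.
\end{equation}
The module $\Lambda$ is an extension of shifts of $\cN(\Z_p)/(p,t)$ and $\cN(\Z_p)/(p,\tth)$. On each of these, one of $t,\tth$ acts as zero, and the cone of the other is $\Lambda_0$. Hence $\Lambda_{\rm tors}$ is built from shifts of $\Lambda_0$ by extensions and colimits. So $\Phi(\Lambda_{\rm tors})$ lies in the localizing subcategory of $\Eb$-modules generated by the $\bH$-modules.

\emph{Step 2: a syntomic class.} For $\kappa\in\F_p^\times$, consider
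\[
x=\kappa\,\tth\,\sigma^{-1}\,b^{\boxtimes(p+1)}+t\,\sigma\,a^{\boxtimes(p+1)}\in H^{p+1}\bigl(\Nb^{p,p}(C^{p+1})\bigr).
\]
By Lemma \ref{lem:basis}, we can choose $\kappa$ so that the image of $x$ in $\cT^p$ is $\theta\,\omega^{\boxtimes(p+1)}$. Since $t\tth=0$ in $\Nb$, we have
\[
\mathrm{can}(x)=t^px=\sigma\,(ta)^{\boxtimes(p+1)}=\sigma\,\varphi(\omega)^{\boxtimes(p+1)}=\varphi(x).
\]
Thus $x$ lifts to $H^{p+1}(\Eb^p(C^{p+1}))$. By (M2), a lift is a map $x\colon\Eb\to\Eb\otimes P$, where $P=M(C_S^{p+1})^\vee(p)[p+1]$.

\emph{Step 3: the telescope.} For an $\Eb$-module $F$, let $F_\infty=\colim_nF\otimes P^{\otimes n}$, with transition maps induced by $x$. The class $x$ vanishes in $\cH$. So $F_\infty=0$ for every $\bH$-module $F$, and Step 1 gives $\Eb_\infty\simeq\bD_\infty$.

On the other hand, Lemma \ref{lem:kunneth} shows that $x$ is part of a basis of $\bD\otimes P$ over $\bD$. Hence $\bD\to\bD\otimes P$ has a retraction. Iterating it exhibits $\bD$ as a retract of $\bD_\infty\simeq\Eb_\infty$. Therefore $\bD$ is lisse, and so is $\Phi(\Lambda_{\rm tors})$ by \eqref{eq:tors}.

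\emph{Step 4: twists.} Write $V\langle r,s\rangle$ for the shift of $V$ by the bidegree $(r,s)$, and suppose that $\Phi(V)$ is lisse. By Lemma \ref{lem:basis} and (M1), $\Phi(V\langle1,0\rangle)[-1]$ and $\Phi(V\langle0,1\rangle)[-1]$ are summands of $\Phi(V)\otimes M(C_S)^\vee$. Moreover, $\Phi(V\langle-1,-1\rangle)\simeq\Phi(V)(1)$. So all the $\Phi(V\langle r,s\rangle)$ are lisse. Taking colimits, $\Phi(V\otimes_\Lambda V')$ is lisse for every $V'$.

The first assertion is the case $V=\Lambda_{\rm tors}$ and $V'=\Lambda_0$, since $\Lambda_{\rm tors}\otimes_\Lambda\Lambda_0\simeq\Lambda_0$. If $R$ is regular, then $\varphi\colon\bD\to\Phi(\Lambda[1/t])$ is an equivalence by (P2) and (M1). Hence $\Phi(\Lambda)$ is an extension of $\bD\times\bD$ by $\Phi(\Lambda_{\rm tors})$, and we may take $V=\Lambda$.
\end{proof}

\section{Prismatic and syntomic realizations over a regular base}

Until \S\ref{sec:traces} we assume that $R$ is regular. We may treat each connected component separately, so we take $R$ to be a domain. Put $\epsilon=0$ if $p\ne0$ in $R$, and $\epsilon=1$ otherwise.

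\subsection{Injectivity at the generic points of the special fiber}
The following argument adapts the method of \cite{BM} for the \'etale comparison, keeping track of the lowest nonzero cohomology group.

\begin{prop}\label{prop:inj}
Let $X\in\SmlSm_S$, let $m\ge0$, and put $d=m-p+1-\epsilon$. Then $\Eb^m(X)\in\cD^{\ge d}$. A class in $H^d(\Eb^m(X))$ is zero if it vanishes on an open subset containing the generic points of $X_0$.
\end{prop}

\begin{proof}
The first claim is local, and it implies that $H^d$ is a sheaf. We may thus assume that $X$ is affine and that $\Omega^1_{X/S}$ is freely generated by forms $d\log x_i$ and $dx_j$. By Lemma \ref{lem:kunneth},
\[
\cH^r(X)\simeq\bigoplus_j\cH^{r-j}(R)\otimes_R\Omega^j_{X/S}[-j].
\]
By \eqref{eq:amp}, this bounded complex has Tor-amplitude in degrees $\ge r-p+1-\epsilon$ over $\cO(X_0)$. In particular, $H^d(\cH^m(X))$ is a submodule of a flat $\cO(X_0)$-module. Since $X_0$ is Cohen--Macaulay, this module injects into its localization at the generic points.

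Let $G^r=(\cN/(p,\tth))^{r,m}(X)$. This is a complete filtration with graded pieces $\cH^r(X)$. Hence $G^m\in\cD^{\ge d}$ and $G^{m+1}\in\cD^{\ge d+1}$, and $H^d(G^m)$ injects into $H^d(\cH^m(X))$.

Now consider $\mathrm{can},\varphi\colon\Nb^{m,m}(X)\to\Db^m(X)$. The map $\mathrm{can}$ factors through $G^m$, so it is zero in degrees $<d$. The map $\varphi$ is the composite
\[
\Nb^{m,m}(X)\to\cT^m(X)\to\colim_k\cT^{m+kp}(X)\simeq\Db^m(X).
\]
The first arrow has fiber $G^{m+1}$. The cofiber of the second is built from the $\cH^{m+kp}(X)$ with $k\ge1$. Thus $\fib(\varphi)\in\cD^{\ge d+1}$, and $\varphi$ is bijective in degrees $<d$ and injective in degree $d$.

It follows that $\Eb^m(X)=\fib(\varphi-\mathrm{can})$ lies in $\cD^{\ge d}$, and that its $H^d$ is the kernel of $\varphi-\mathrm{can}$ on $H^d(\Nb^{m,m}(X))$. If an element $y$ of this kernel vanishes in $H^d(G^m)$, then $\varphi(y)=\mathrm{can}(y)=0$, so $y=0$. We obtain a natural injection $H^d(\Eb^m(X))\to H^d(\cH^m(X))$, which finishes the proof.
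\end{proof}

\subsection{Syntomic transfers in mixed characteristic}\label{sec:mixed}
Assume $\epsilon=0$. For $X\in\SmlSm_S$, let $j\colon X^\circ[1/p]\to\underline X$ and $\iota\colon X_0\to\underline X$ be the inclusions, and put
\[
K_n^i(X)=R\Gamma_\et(X_0,\iota^*Rj_*\mu_{p^n}^{\otimes i}).
\]
The complexes $R\Gamma_\et(-,\mu_{p^n}^{\otimes*})$ form a tower of graded $E_\infty$-algebras with transfers on $\Sm_{S[1/p]}$ \cite[\S\S2--3]{CD2}. We pull this tower back along $X\mapsto X^\circ[1/p]$ and hypersheafify for the formal \'etale topology. By Lemma \ref{lem:sheaf}, this makes $(K^*_n)_n$ a tower of graded $E_\infty$-algebras with log transfers.

\begin{lemma}
The \'etale comparison map of \cite[\S8]{BL} extends from $\Sm_S$ to a map of towers of graded $E_\infty$-algebras $\rho\colon\Z/p^n(*)\to K_n^*$ on $\SmlSm_S$.
\end{lemma}

\begin{proof}
Both sides are hypersheaves, so it suffices to work on a basis of the topology. We take the affine $X$ with \'etale coordinates, among which are equations for the irreducible components of the boundary. Let $A=\cO(X)$, let $A^h$ be its $p$-henselization, and let $M_0$ be the monoid of global sections of the log structure. Let $M$ be the preimage of $M_0\subseteq M_0^{\rm gp}$ in the free abelian group on the set $M_0$. Then $(A,M)$ is a chart that is functorial in $X$. The monoid $M$ is saturated and $M^{\rm gp}$ is torsionfree.

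Let $M^\bullet$ be the saturated \v Cech nerve of $M\to M_{\rm perf}$, and put $B^\bullet=A^h\otimes_{\Z[M]}\Z[M^\bullet]$. These rings are $p$-henselian. Saturated descent \cite[\S4.2]{BLMP} and the non-logarithmic comparison map give natural multiplicative maps
\[
\Z/p^n(*)(X)\simeq\Tot\,\Z/p^n(*)(B^\bullet)\to\Tot\,R\Gamma_\et\bigl(B^\bullet[1/p][M^{-1}],\mu_{p^n}^{\otimes*}\bigr).
\]
After inverting $p$ and $M$, the cosimplicial ring $B^\bullet$ is the \v Cech nerve of a profinite \'etale cover of $A^h[1/p][M^{-1}]$. So the last term is the cohomology of $A^h[1/p][M^{-1}]$, which maps to $K_n^*(X)$. If the boundary is empty, we recover the usual comparison map by its naturality along $A^h\to B^\bullet$.
\end{proof}

We write $\underline H^q$ for cohomology sheaves in the formal \'etale topology.

\begin{prop}\label{prop:stable}
We have $\underline H^q(\Z/p^n(i))=0$ for $q>i$. The map $\underline H^q(\Z/p^n(i))\to\underline H^q(K^i_n)$ is bijective for $q<i$ and injective for $q=i$. Its image $U_n^i\subseteq\underline H^i(K_n^i)$ is stable under log transfers.
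\end{prop}

\begin{proof}
For trivial log structures, the first two assertions are \cite[Theorem 1.8]{BM}. That theorem also says that $U_n^i$ is then generated by symbols of units. By proper base change, $K_n^*$ is $(\PP^r,\PP^{r-1})$-invariant and satisfies the projective bundle formula. So $\rho$ is a map of motivic spectra; let $Q_n$ be its cofiber. Induction on the number of boundary components, using (M1), gives the first assertion and shows that $Q_n^i(X)\in\cD^{\ge i}$ for all $X$. The latter is the second assertion.

As $v_1$ is invertible in $K_1^*$, there is a fiber sequence $\Eb^{i+p-1}\to Q_1^i\to Q_1^{i+p-1}$. Hence $H^i(Q^i_1(X))=H^i(\Eb^{i+p-1}(X))$. By Proposition \ref{prop:inj} and the exact sequences
\[
0\to H^i(Q_1^i(X))\to H^i(Q_n^i(X))\to H^i(Q_{n-1}^i(X)),
\]
classes in $H^i(Q_n^i(X))$ are detected at the generic points of $X_0$. Thus a section of $\underline H^i(K_n^i)$ over $X$ lies in $U_n^i$ as soon as its stalks at these points do.

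Let $\alpha\in\lCor_S(X,Y)$ and $y\in U_n^i(Y)$. Let $V$ be the strict henselization of $X$ at a generic point of $X_0$. It is a discrete valuation ring, with fraction field $F$. It lies over $X^\circ$, because the boundary is flat over $\Z_p$. So every component $Z$ of $\alpha|_V$ is a strictly local scheme over $Y^\circ$, and $y|_Z$ is a sum of symbols of units. The stalk of $\alpha^*y$ is a linear combination of the corestrictions of these symbols from $k(Z)$ to $F$.

The Galois symbol takes the norm in Milnor $K$-theory to the corestriction. The norm commutes with the tame symbol, and the kernel of the tame symbol on $K_i^M(F)$ is generated by symbols of units \cite[Chapter 7]{GS}. So the stalk of $\alpha^*y$ lies in $U_n^i$.
\end{proof}

Give graded complexes of presheaves on $\lCor_S$ the $t$-structure whose connective objects lie in $\cD^{\le i}$ in weight $i$. It is compatible with the tensor product. Therefore
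\begin{equation}\label{eq:model}
\tau^{\le*}K_n^*\times_{\underline H^*(K_n^*)[-*]}U_n^*[-*]
\end{equation}
is a tower of graded $E_\infty$-algebras with log transfers, and so is its hypersheafification by Lemma \ref{lem:sheaf}. By Proposition \ref{prop:stable}, $\rho$ identifies the underlying tower of the hypersheafification with $(\Z/p^n(*))_n$.

\subsection{Syntomic transfers in characteristic $p$}\label{sec:charp}
Assume $\epsilon=1$, and put $\nu_n^i=W_n\Omega^i_{\log}$. On regular $\F_p$-schemes we have $\Z/p^n(i)\simeq\nu_n^i[-i]$ \cite[Example 1.3]{BM}. By the Gersten resolution \cite{Sh}, the sections of $\nu^i_n$ over such a scheme are the unramified classes in $K_i^M/p^n$ of its generic points.

The norms in Milnor $K$-theory make $\nu_n^*$ a graded algebra with transfers on $\Sm_S$ in the usual way. Indeed, norms commute with tame symbols over complete discrete valuation rings. Hence they preserve unramified classes and commute with specialization, and so with the pull-back of relative cycles. Compatibility with composition and products then follows from transitivity and the projection formula.

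\begin{lemma}
For $X\in\SmlSm_S$ and $j\colon X^\circ\to\underline X$, restriction induces $\Z/p^n(i)\simeq(j_*\nu_n^i)[-i]$.
\end{lemma}

\begin{proof}
By (M1), $\Z/p^n(i)\simeq\mathcal F^i[-i]$ for a sheaf $\mathcal F^i$. Since $v_1=0$ over $\F_p$, the complex $\Z/p(i)[1]$ is a summand of $\Eb^{i+p-1}$. Proposition \ref{prop:inj} and induction on $n$ show that $\mathcal F^i\to j_*\nu_n^i$ is injective.

For surjectivity, let $X$ be strictly local with $r$ boundary components. If $i=1$, both groups contain $\cO(X)^\times/p^n$ with index $p^{nr}$, the first one by (M1). So they agree. It remains to see that $\nu_n^i(X^\circ)$ is spanned by symbols of units on $X^\circ$. We use induction on $r$. The residue of a section along the last component $D=\{x=0\}$ lies in $\nu_n^{i-1}(D^\circ)$, so it is a sum of symbols. Lift these symbols, multiply by $\{x\}$ and subtract. The result is unramified along $D$.
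\end{proof}

Thus $\Z/p^n(*)$ is the hypersheafification of $X\mapsto\nu_n^*(X^\circ)[-*]$. Since it lies in the heart of the graded $t$-structure, this identification is one of towers of $E_\infty$-algebras. By Lemma \ref{lem:sheaf}, the tower again has log transfers.

\subsection{Representability}

\begin{thm}\label{thm:regular}
If $R$ is regular, then conditions \textup{(b)} and \textup{(c)} of Theorem \ref{thm:main} hold. For any $R$, \textup{(b)} implies \textup{(c)}.
\end{thm}

\begin{proof}
By \S\ref{sec:mixed} and \S\ref{sec:charp}, $\Z_p(*)=\lim_n\Z/p^n(*)$ underlies a graded $E_\infty$-algebra with log transfers. Applying (M3) to it and to the first Chern class gives (c).

The $\E$-modules $\bN^k$ and $\E^{\cPrism}$ are $p$-complete. Their reductions modulo $p$ are $v_1$-complete, since $v_1$ raises the Nygaard filtration by $p$, and this filtration is complete and constant in degrees $\le0$. So these modules are $\Eb$-complete. Their tensor products with $\Eb$ are $\Phi(\Lambda\langle-k,0\rangle)$ and $\Phi(\Lambda[1/t])$, which are lisse by Theorem \ref{thm:lisse}. As $\mathrm{can}$ and $\varphi$ are maps of $\E$-algebras, Lemma \ref{lem:lift} with $K=\Eb$ gives (b).

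Finally, (b) implies (c) because $\gamma_*$ preserves equalizers.
\end{proof}

The lifts are oriented, since an orientation is a class in the underlying cohomology theory.

\subsection{Traces along finite morphisms}\label{sec:traces}
We now drop the assumption that $R$ is regular.

\begin{constr}\label{constr:trace}
Let $F$ be a functor on animated rings that preserves sifted colimits, and suppose that its restriction to smooth affine $S$-schemes is represented in $\logDM(S)$. Let $X\in\Sm_S$ be affine, let $Z$ be a finite $X$-scheme, and let $\alpha$ be a relative cycle on $Z$ over $X$. Every $X$-morphism $g\colon Z\to\A^r_X$ gives a correspondence $g_*\alpha$ from $X$ to $\A^r_X$, naturally in $g$. We obtain
\[
\Tr_\alpha\colon F(Z)\simeq\colim_gF(\A^r_X)\longrightarrow F(X).
\]
By construction, $\Tr_{f_*\alpha'}=\Tr_{\alpha'}\circ f^*$ for $f\colon Z'\to Z$. In particular, $\Tr_\alpha$ is multiplication by $\deg\alpha$ on classes from $X$. If $F$ is represented by a ring spectrum, then $\Tr_\alpha$ is $F(X)$-linear, since the $g_*\alpha$ are correspondences over $X$. If $Z$ is flat over $X$, we write $\Tr_Z$ for the trace along its cycle.
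\end{constr}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
Apply the construction to $\alpha=[Z]$ and the lifts of Theorem \ref{thm:regular}, taking colimits in $p$-complete complexes or in complete filtered $p$-complete complexes. The functors $\Z_p(i)$ and $\gr^r\cPrism$ preserve sifted colimits after $p$-completion; see \cite[Theorem 5.1]{AMMN} and \cite[\S5.5]{BL}.
\end{proof}

\section{A regularity criterion}

The goal of this section is the last implication of Theorem \ref{thm:main}.

\begin{thm}\label{thm:singular}
If $R/pR$ is $F$-finite and $\E$ lifts to an $E_\infty$-ring in $\logDM(S)$, then $R$ is regular.
\end{thm}

Fix a lift of $\E$. By Theorem \ref{thm:lisse} and Lemma \ref{lem:lift} with $K=\E$, the $E_\infty$-ring $\bH$ lifts as well. Construction \ref{constr:trace} therefore gives traces on $\cH$.

\subsection{Traces along $p$-th roots}
Although the lift is arbitrary, the following traces are determined.

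\begin{lemma}\label{lem:root}
Let $X\in\Sm_S$ be affine, let $T$ be finite flat over $X$, let $x\in\cO(T)$, and put $Z=\Spec\cO(T)[y]/(y^p-x)$. The $\cO(X)/p$-linear maps $c\mapsto\Tr_Z(c\,y^{p-1}dy)$ and $c\mapsto\Tr_T(c\,dx)$ on $\cH(T)$ are homotopic.
\end{lemma}

\begin{proof}
Let $\beta\in\Cor_S(\A^1,\A^1)$ be the cycle $y^p=x$. For $g\colon T\to\A^r_X$, the image of $[Z]$ in $\A^r_X\times\A^1$ is the composite of $(g,x)_*[T]$ with $\mathrm{id}\times\beta$, naturally in $g$. It is thus enough to show that
\[
\beta^*(y^{p-1}dy)=dx\quad\text{in}\quad H^1(\cH^1(\A^1_S))=\Omega^1_{(R/pR)[x]}.
\]
Let $\beta'\in\Cor_S(\A^p,\A^1)$ be the zero cycle of the universal monic polynomial of degree $p$. Let $e\colon\A^p\to\A^p$ be given by the elementary symmetric functions $e_i$ of $y_1,\dots,y_p$. Then $\beta'\circ e$ is the sum of the projections, so $e^*\beta'^*(y^{p-1}dy)=\sum y_i^{p-1}dy_i$.

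Over $\F_p$, the map $e^*$ is injective on functions and on $1$-forms. Hence it is injective on absolute $1$-forms over $R/pR$. Write $\sum y_i^p=N(e_1,\dots,e_p)$, where $N\equiv e_1^p$ modulo $p$. Then $\beta'^*(y^{p-1}dy)$ must be the reduction of the integral form $p^{-1}dN$. For the polynomial $y^p-x$ we have $N=px$, and the claim follows.
\end{proof}

\subsection{A class attached to a singular point}
Suppose that $R_\fm$ is singular for a maximal ideal $\fm$, which necessarily contains $p$. Let $\widehat R$ be its completion, $k$ its residue field and $n$ its embedding dimension. Write $[k:k^p]=p^r$ and $m=n+r$.

By Cohen's theorem, $\widehat R=A/I$ with $A$ complete regular local of dimension $n$ and $0\ne I\subseteq\fm_A^2$. We distinguish two cases.
\begin{itemize}
\item In the \emph{ramified} case $p\in\fm^2$, put $A'=A$.
\item In the \emph{unramified} case $p\notin\fm^2$, put $A'=A[\pi]$ with $\pi^{p+1}=p$.
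\end{itemize}
In both cases we can write
\[
A'=W[[x_1,\dots,x_n]]/(p-q),\qquad q\in(x_1,\dots,x_n)^2,
\]
where $W$ is a Cohen ring of $k$, and $x_1=\pi$ in the unramified case. Let $x_{n+1},\dots,x_m\in W$ lift a $p$-basis of $k$. We make these choices so that the $x_i$, other than $\pi$, come from $R_\fm$. Put
\[
B=A'[y_1,\dots,y_m]/(y_i^p-x_i)=W'[[y_1,\dots,y_n]]/(p-q),
\]
where $W'=W[y_{n+1},\dots,y_m]$ is a Cohen ring of $k^{1/p}$. The ring $B$ is regular and finite flat over $A$. Let $T=\widehat R\otimes_AA'$ and $Z=\widehat R\otimes_AB$.

For algebras over $\widehat R$ and over $A$, respectively, consider the bigraded rings
\[
h(-)=H^*\bigl(\cH(-)\otimes_{\widehat R/p}k\bigr),\qquad h_A(-)=H^*\bigl(\cH(-)\otimes_{A/p}k\bigr).
\]
Since $I$ is generated by a regular sequence in $\fm_A^2$, there is an exact sequence
\[
0\to H^{-1}(\LL_A\otimes k)\to H^{-1}(\LL_{\widehat R}\otimes k)\to I/\fm_AI\to0.
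\]
Choose $f\in I\setminus\fm_AI$ and a lift $\xi$ of its class to the middle term. We regard $\xi$ as an element of $h(\widehat R)$ of weight $1$ and degree $0$.

\begin{lemma}\label{lem:nonzero}
There are $c\in h_A(A')$ of weight $p-1$ and degree $0$, and $\psi\in h(\widehat R)$, such that $\psi\xi\ne0$ in $h(\widehat R)$ and $\psi=c\,dx_1\cdots dx_m$ in $h(T)$.
\end{lemma}

\begin{proof}
The ring $H^*(\cL(\widehat R)\otimes k)$ is the tensor product of the divided power algebra on $H^{-1}(\LL_{\widehat R}\otimes k)$ and the exterior algebra on $\Omega^1_{\widehat R}\otimes k$.

In the ramified case, the $dx_i$ are a basis of $\Omega^1_{\widehat R}\otimes k$, and the relation $p-q$ defines a generator $u$ of $H^{-1}(\LL_A\otimes k)$. Take $c=u^{p-1}$ and $\psi=c\,dx_1\cdots dx_m$. Then $\psi\xi$ is nonzero already in $H^*(\cL(\widehat R)\otimes k)$.

In the unramified case, $dx_2,\dots,dx_m$ are a basis of $\Omega^1_{\widehat R}\otimes k$, and $H^{-1}(\LL_{\widehat R}\otimes k)=I/\fm_AI$. Take $\psi=\lambda\,dx_2\cdots dx_m$. By \eqref{eq:lambda}, we have $\psi\xi\neq0$ provided that $h(\widehat R)\to H^*(\cL(\widehat R)\otimes k)$ is surjective. Classes of weight $1$ lift, so it suffices to lift the divided powers of the class of an element of $I$.

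Such an element has the form $\sum a_ib_i$ with $a_i,b_i\in\fm_A$. So it is enough to treat $Q=\Z[a_i,b_i]/(\sum a_ib_i)$, with coefficients in the residue field $\F_p$ of the origin. Here $H^0(\cL^j(Q)\otimes\F_p)$ is spanned by the $j$-th divided power $\gamma_j$ of the relation. Hence, for $j\ge p$, we have $\partial\gamma_j=\kappa\gamma_{j-p}$ with $\kappa\in\F_p$. The map $Q\to Q[v]$ given by $a_i\mapsto va_i$ multiplies $\gamma_j$ by $v^j$. Naturality and linearity of $\partial$ give $v^j\kappa=v^{j-p}\kappa$ in $\F_p[v]$. So $\kappa=0$, and $\gamma_j$ lifts.

It remains to show that $\lambda=c\,d\pi$ for some $c\in H^0(\cH^{p-1}(O))$, where $O=\Z_p[\pi]$. For $j\ge1$, the complex $\cL^j(O)$ is
\[
(O/p)\,\gamma_j\xrightarrow{\ \pi^p\ }(O/p)\,\gamma_{j-1}\,d\pi
\]
in degrees $0$ and $1$, and $O/p=\F_p[\pi]/\pi^{p+1}$. By \eqref{eq:lambda}, $N=H^1(\cH^p(O))$ is the top cohomology of $\cH^p(O)$. By \eqref{eq:amp}, the map $\partial\colon H^0(\cL^p(O)\otimes\F_p)\to\F_p$ is injective, hence bijective. So $N\otimes_O\F_p$ is one-dimensional, $N$ is cyclic, and the submodules of $N$ are totally ordered.

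The class $\lambda$ lies in the kernel of $N\to H^1(\cL^p(O))=O/\pi^p$. The submodule $H^0(\cH^{p-1}(O))\,d\pi$ is not contained in this kernel, because $\pi\gamma_{p-1}\cdot d\pi$ maps to $\pi\ne0$. It therefore contains the kernel, and hence $\lambda$.
\end{proof}

\subsection{A universal homeomorphism}
Modulo $p$, every element of $W[[x_1,\dots,x_n]]$ is a $p$-th power in $W'[[y_1,\dots,y_n]]$. In particular $q=\varpi^p+pq'$, where $\varpi$ and $q'$ have no constant term. So $\varpi^p=pv$ in $B$, with $v=1-q'$ a unit. Applying the same remark to $f$, we get
\[
f=g^p+\varpi^p\delta\qquad\text{with }g,\delta\in B.
\]
Define
\[
Z'=Z[z]/(g-\varpi z,\ z^p+\delta),\qquad\eta=c\prod_{i=1}^my_i^{p-1}dy_i\in h_A(B).
\]

\begin{lemma}\label{lem:zero}
We have $\eta\xi=0$ in $h(Z')$.
\end{lemma}

\begin{proof}
Let $J$ be the kernel of $B[z]\to Z'$, so that $H^{-1}(\LL_{Z'/B})$ is the kernel of $d\colon J/J^2\to Z'dz$. With $w_1=g-\varpi z$ and $w_2=z^p+\delta$, we have
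\[
f=(\varpi z+w_1)^p+\varpi^p(w_2-z^p)\equiv p\,\bigl(\varpi^{p-1}z^{p-1}w_1+vw_2\bigr)\pmod{J^2}.
\]
The element in brackets is killed by $d$, since $\varpi^p=pv$. So the class of $f$ is divisible by $p$ in $H^{-1}(\LL_{Z'/B})$. Hence $\xi$ vanishes in $H^{-1}(\LL_{Z'/B}\otimes_{\widehat R}k)$, and its image in $h(Z')$ comes from $\LL_B\otimes_B(Z'\otimes_{\widehat R}k)$.

Since $dq\equiv0$ modulo $p$ in $W'[[y_1,\dots,y_n]]$, the complex $\LL_B\otimes_Ak$ is free over $B\otimes_Ak$. A basis is given by $dy_1,\dots,dy_m$ and the class $u_B$ of the relation $p-q$. Thus, in $h(Z')$, the class $\xi$ lies in the ideal generated by $u_B$ and the $dy_i$.

Now $\eta\,dy_i=0$, because $H^2(\cH^2(\Z[y]))=0$ by \eqref{eq:lambda}. The class $\eta u_B\in h_A(B)$ has weight $m+p$ and degree $m$, so it vanishes by \eqref{eq:amp} for the regular ring $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
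We derive a contradiction from the existence of $\fm$. Since $R$ is $p$-complete and $R/pR$ is $F$-finite, $R$ is quasi-excellent \cite{Ku}, \cite{KS}. By Popescu's theorem, $\widehat R$ is a filtered colimit of smooth $R$-algebras. The functor $h$ commutes with this colimit. So there is a factorization $\Spec\widehat R\to X\to S$, with $X$ smooth and affine, over which the following are defined:
\begin{itemize}
\item the finite algebras $T$, $Z$, $Z'$, with the relations $\varpi^p=pv$ and $g^p+\varpi^p\delta=0$ in $Z$, where $v$ is a unit;
\item the classes $c,\psi,\xi,\eta$, with the identities of Lemmas \ref{lem:nonzero} and \ref{lem:zero}.
\end{itemize}
We keep the same letters for the corresponding finite $X$-schemes, and $h$ is now formed with $-\otimes_{\cO(X)/p}k$. We may assume that the image of $X$ avoids the components of $\Spec R/pR$ that do not contain $\fm$.

We claim that $[Z]$ is the push-forward of a relative cycle $\alpha$ on $Z'$. The finite morphism $Z'\to Z$ is an isomorphism over $X[1/p]$. At a point of characteristic $p$ we have $g=\varpi=0$, and the fiber is given by $z^p=-\delta$. So $Z'\to Z$ is a universal homeomorphism, with residue extensions of degree $1$ or $p$. Push-forward along it is bijective on rational cycles and commutes with specialization. Hence $\alpha$ exists with rational coefficients, and we must check that its specializations are integral.

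This is clear in characteristic $0$. Over a point $w\in X$ of characteristic $p$, the schemes $Z$ and $Z'$ have unique points $\zeta$ and $\zeta'$, and the specialization of $\alpha$ is
\[
\frac{p^m\deg T}{[k(\zeta'):k(w)]}\,[\zeta'].
\]
Let $\mathfrak q\in S$ be the image of $w$. By Kunz's formula \cite{Ku} and our choice of $X$,
\[
[k(\mathfrak q):k(\mathfrak q)^p]\le p^{\,r+\dim R_\fm}\le p^{\,m-1}.
\]
The second inequality holds because $R_\fm$ is singular. The field $k(\zeta)$ is generated over $k(w)$ by $p$-th roots of elements of $k(\mathfrak q)$. So $[k(\zeta):k(w)]$ divides $p^{m-1}$, and $[k(\zeta'):k(w)]$ divides $p^m$. This proves the claim.

By the claim and Lemma \ref{lem:zero}, $\Tr_Z(\eta\xi)=\Tr_\alpha(\eta\xi|_{Z'})=0$. On the other hand, applying Lemma \ref{lem:root} $m$ times gives
\[
\Tr_Z(\eta\xi)=\pm\Tr_T(c\,dx_1\cdots dx_m\,\xi)=\pm\deg(T)\,\psi\xi .
\]
Since $\deg T$ is $1$ or $p+1$, this class is nonzero in $h(\widehat R)$ by Lemma \ref{lem:nonzero}. This is the desired contradiction.
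\end{proof}

\begin{thebibliography}{AMMN}

\bibitem[AHI]{AHI} T.~Annala, M.~Hoyois, R.~Iwasa, \emph{Atiyah duality for motivic spectra}, arXiv:2403.01561.

\bibitem[AMMN]{AMMN} B.~Antieau, A.~Mathew, M.~Morrow, T.~Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. \textbf{171} (2022).

\bibitem[BL]{BL} B.~Bhatt, J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BLMP]{BLMP} F.~Binda, T.~Lundemo, A.~Merici, D.~Park, \emph{Logarithmic prismatic cohomology, motivic sheaves, and comparison theorems}, arXiv:2312.13129.

\bibitem[BLP\O]{BLPO} F.~Binda, T.~Lundemo, D.~Park, P.~A.~{\O}stv{\ae}r, \emph{Logarithmic prismatic cohomology via logarithmic THH}, arXiv:2306.01368.

\bibitem[BM]{BM} B.~Bhatt, A.~Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math. Pi \textbf{11} (2023); arXiv:2202.04818.

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019).

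\bibitem[BP\O1]{BPO} F.~Binda, D.~Park, P.~A.~{\O}stv{\ae}r, \emph{Triangulated categories of logarithmic motives over a field}, Ast\'erisque \textbf{433} (2022).

\bibitem[BP\O2]{BPO2} F.~Binda, D.~Park, P.~A.~{\O}stv{\ae}r, \emph{Logarithmic motivic homotopy theory}, arXiv:2303.02729.

\bibitem[BS]{BS} B.~Bhatt, P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022).

\bibitem[CD1]{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CD2]{CD2} D.-C.~Cisinski, F.~D\'eglise, \emph{\'Etale motives}, Compos. Math. \textbf{152} (2016).

\bibitem[CR]{CR} A.~Chatzistamatiou, K.~R\"ulling, \emph{Hodge--Witt cohomology and Witt-rational singularities}, Doc. Math. \textbf{17} (2012).

\bibitem[GS]{GS} P.~Gille, T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge Univ. Press, 2006.

\bibitem[KS]{KS} K.~Kurano, K.~Shimomoto, \emph{Ideal-adic completion of quasi-excellent rings (after Gabber)}, Kyoto J. Math. \textbf{61} (2021).

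\bibitem[Ku]{Ku} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976).

\bibitem[Me]{Me} A.~Merici, \emph{A motivic integral $p$-adic cohomology}, arXiv:2211.14303.

\bibitem[Pa]{Pa} D.~Park, \emph{Poincar\'e duality in logarithmic motivic homotopy theory}, arXiv:2602.14574.

\bibitem[Sa]{Sa} S.~Saito, \emph{Reciprocity sheaves and logarithmic motives}, arXiv:2107.00381.

\bibitem[Sh]{Sh} A.~Shiho, \emph{On logarithmic Hodge--Witt cohomology of regular schemes}, J. Math. Sci. Univ. Tokyo \textbf{14} (2007).

\bibitem[SV]{SV} A.~Suslin, V.~Voevodsky, \emph{Relative cycles and Chow sheaves}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143}, 2000.

\bibitem[Ta1]{Ta1} L.~Tang, \emph{Syntomic cycle classes and prismatic Poincar\'e duality}, arXiv:2210.14279.

\bibitem[Ta2]{Ta2} L.~Tang, \emph{The $\mathbf P^1$-motivic Gysin map}, arXiv:2604.24888.

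\end{thebibliography}

\end{document}
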